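\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cB}{\mathfrak B}
\newcommand{\cM}{\mathfrak M}

\begin{document}

\title[The pressure criterion for supercaloric functions]{The pressure criterion for supercaloric functions of the filtration equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive supercaloric function for $u_t=\Delta(u^m)$, $m>1$, is known either to have a locally integrable pressure and a Riesz measure, or to blow up on a whole time slice. We prove this dichotomy for non-negative functions, with endpoint estimates, and for the equations $u_t=\Delta\vp(u)$ with $\int^\infty ds/\vp(s)<\infty$. This condition is necessary for blow-up on a time slice. We also determine exactly for which $\vp$ the pressure criterion is valid.
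\end{abstract}

\maketitle

\section{Introduction}

The filtration equation
\begin{equation}\label{eq}
u_t-\Delta\vp(u)=0
\end{equation}
becomes the porous medium equation when $\vp(u)=u^m$; see \cite{DK07} and \cite{V}. We study its unbounded supersolutions in $\Omega_T=\Omega\times(0,T)$, where $\Omega\subset\R^n$, $n\ge1$, is a bounded domain. Throughout,
\[
\vp\in C([0,\infty))\cap C^1((0,\infty)),\quad \vp(0)=0,\quad \vp'>0\ \text{in }(0,\infty),\quad \vp(\infty)=\infty .
\]
No convexity, doubling or homogeneity is assumed. We write $\beta=\vp^{-1}$ and define the \emph{pressure} by
\[
P(s)=\int_1^{\max\{s,1\}}\frac{\vp'(\sigma)}{\sigma}\,d\sigma,\qquad 0\le s\le\infty .
\]
Two notions are needed.
\begin{itemize}
\item (Weak solution) A continuous function $h\ge0$ is a weak solution if $\vp(h)$ and $\nabla\vp(h)$ are locally square integrable and \eqref{eq} holds in the sense of distributions.
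\item (Supercaloric function) A function $u:\Omega_T\to[0,\infty]$ is supercaloric if it is lower semicontinuous, is finite on a dense set, and has the following property. Whenever $Q=D\times(t_1,t_2)\Subset\Omega_T$ and $h\in C(\overline Q)$ is a weak solution in $Q$ with $h\le u$ on the parabolic boundary $\partial_pQ$, we have $h\le u$ in $Q$.
\end{itemize}

For $\vp(u)=u^m$ with $m>1$ there are two model singularities. The Barenblatt solution starts from a Dirac mass, and its mass stays bounded. The friendly giant $U(x)(t-t_0)^{-1/(m-1)}$ starts from the value $\infty$ on a whole time slice. Both are supercaloric when extended by zero to earlier times. Accordingly, we call $(x_0,t_0)\in\Omega_T$ a \emph{regular} point of $u$ if
\[
\sup_{|t-t_0|<\delta}\int_{B(x_0,\delta)}u(x,t)\,dx<\infty\quad\text{for some }\delta>0,
\]
and a \emph{singular} point otherwise. Class $\cB$ consists of the supercaloric functions without singular points, and class $\cM$ of all the others.

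Kinnunen, Lehtel\"a, Lindqvist and Parviainen \cite[Theorems 3.1 and 4.1]{KLLP} proved the following for $\vp(u)=u^m$, $m>1$, and \emph{strictly positive} $u$. The function $u$ is in $\cB$ if and only if its pressure is locally integrable. In that case $u\in L^q_\loc$ for $q<m+\frac2n$ and $\nabla(u^m)\in L^q_\loc$ for $q<1+\frac1{1+mn}$. Otherwise $u$ blows up on a whole time slice. They point out that $u\ge0$ would be the natural hypothesis.

We remove the positivity, reach the endpoint exponents, and replace the powers by the largest possible class of nonlinearities. It is given by the Osgood condition
\begin{equation}\label{O}
\int_1^\infty\frac{ds}{\vp(s)}<\infty. \tag{O}
\end{equation}
Let $d(x)=\operatorname{dist}(x,\partial\Omega)$ and
\[
\Theta(t)=\sup\Big\{\theta>0:\int_\theta^\infty\frac{ds}{\vp(s)}>t\Big\},\qquad t>0,\quad \sup\emptyset=0 .
\]
The function $\Theta$ is non-increasing and $\Theta(0+)=\infty$. It is finite if \eqref{O} holds, and identically $\infty$ otherwise.

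\begin{theorem}\label{main1}
Assume \eqref{O}. Both classes are non-empty, and they are described as follows.
\begin{itemize}
\item {\bf Class $\cB$.} A supercaloric function $u$ is in $\cB$ if and only if $P(u)\in L^1_\loc(\Omega_T)$. Then $\vp(u)\in L^1_\loc(\Omega_T)$, the distribution $u_t-\Delta\vp(u)$ is a non-negative Radon measure, and
\begin{equation}\label{weak}
\big|K\cap\{\vp(u)>2\lambda\}\big|+\big|K\cap\{|\nabla\vp(u)|>\lambda\beta(\lambda)^{1/n}\}\big|\le\frac{C(u,K)}{\lambda\,\beta(\lambda)^{2/n}}
\end{equation}
for every compact $K\subset\Omega_T$ and every $\lambda>0$.
\item {\bf Class $\cM$.} If $u\in\cM$, there is $t_0\in(0,T)$ such that, for all $x\in\Omega$ and $t\in(t_0,T)$,
\begin{equation}\label{rate}
u(x,t)\ge c\,\Theta\Big(\frac{C(t-t_0)}{d(x)^2}\Big)
\end{equation}
with positive constants $c,C$ depending only on $n$, and
\begin{equation}\label{line}
\int_{t_0}^tP(u(x,\tau))\,d\tau=\infty .
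\end{equation}
\end{itemize}
\end{theorem}

The gradient in \eqref{weak} is defined through truncations; see Section \ref{sec:B}. The rate in \eqref{rate} is optimal up to constants. For powers we obtain the following.

\begin{corollary}\label{pme}
Let $\vp(s)=s^m$, $m>1$, and let $u\ge0$ be supercaloric. If $u(x,\cdot)^{m-1}\in L^1_\loc(0,T)$ for a single $x\in\Omega$, then the Sobolev gradient $\nabla(u^m)$ exists and
\[
u\in L^{m+\frac2n,\infty}_\loc(\Omega_T),\qquad \nabla(u^m)\in L^{1+\frac1{1+mn},\infty}_\loc(\Omega_T).
\]
Otherwise $u(x,t)\ge c(n,m)\big(d(x)^2/(t-t_0)\big)^{1/(m-1)}$ in $\Omega\times(t_0,T)$ for some $t_0\in(0,T)$.
\end{corollary}

The Barenblatt solution shows that these weak Lebesgue spaces cannot be replaced by the strong ones.

Without \eqref{O}, the validity of the pressure criterion is decided by an ordinary differential equation. For $A,b>0$ consider
\begin{equation}\label{ode}
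w''+\frac{n-1}{\xi}w'=\beta\Big(w-\frac\xi2w'\Big),\qquad w(A)=0,\quad -A^{n-1}w'(A)=b,
\end{equation}
in the direction of decreasing $\xi$. Here $t\,w(|x|/\sqrt t)$ is a time primitive of $\vp(h)$ for a self-similar solution $h$. The \emph{finite flux condition} is
\begin{equation}\label{F}
\text{for all $A,b>0$, $w$ exists on $(0,A]$ and $\xi^{n-1}w'(\xi)$ is bounded.}\tag{F}
\end{equation}

\begin{theorem}\label{main2}
Every supercaloric function with locally integrable pressure belongs to $\cB$ if and only if \eqref{F} holds. Moreover, exactly one of the following cases occurs.
\begin{itemize}
\item[(i)] Condition \eqref{O} holds. Then \eqref{F} holds, $\cM\ne\emptyset$, and every function in $\cM$ blows up on a whole time slice.
\item[(ii)] Condition \eqref{F} holds and \eqref{O} fails. Then $\cM=\emptyset$.
\item[(iii)] Condition \eqref{F} fails. Then $\cM\neq\emptyset$ and no supercaloric function blows up on a whole time slice. Every function in $\cM$ has infinite mass near each point of some segment $\{x_0\}\times(t_0,T)$.
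\end{itemize}
\end{theorem}

In most situations \eqref{F} simply says that the pressure is unbounded.

\begin{theorem}\label{main3}
Condition \eqref{F} implies $P(\infty)=\infty$. The converse holds in each of the following cases:
\begin{itemize}
\item[(a)] $n=1$;
\item[(b)] $\liminf_{s\to\infty}\vp(s)/s>0$, in which case $P(\infty)=\infty$ automatically;
\item[(c)] $n\ge2$ and $s\vp'(s)\ge\gamma\vp(s)$ for large $s$, with some $\gamma>\frac{n-2}n$.
\end{itemize}
For every $n\ge2$ there is a $\vp$ for which the converse fails.
\end{theorem}

Thus the pressure criterion holds for every convex $\vp$. If $n=1$, then $\cM$ is empty precisely when neither $1/\vp$ nor $1/\vp^{-1}$ is integrable at infinity. If $\vp(s)=s(\log s)^\alpha$ for large $s$, the three cases of Theorem \ref{main2} are $\alpha>1$, $|\alpha|\le1$ and $\alpha<-1$, in every dimension. Outside the cases (a)--(c) we do not reduce \eqref{F} to an integral test.

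The dichotomy was first established for the $p$-parabolic equation, see \cite{KuLP} and \cite{KL16}. The theory of supercaloric functions for the porous medium equation begins with \cite{KL08}. Moring and Scheven \cite{MS} treated $\frac{n-2}n<m<1$. There the model for $\cM$ is the infinite point source solution studied in \cite{CV}, an instance of case (iii). For \emph{solutions} of \eqref{eq} with power-like $\vp$, the alternative between a measure trace and the friendly giant goes back to Dahlberg and Kenig \cite{DK88}. For solutions constructed from measure data, the weak Lebesgue estimates of Corollary \ref{pme} are known, see \cite{BVN}.

The proofs in \cite{KLLP} rest on intrinsic Harnack inequalities and Moser iteration. We work instead with solutions lying below $u$, and we borrow several classical ideas. These are Aleksandrov reflection, used for initial traces in \cite{AC} and \cite{DK86}; the integration of the equation in time, as in \cite{Pi}; and the truncation method of \cite{BG}. The integrability property \eqref{BB} below is the condition of B\'enilan and Brezis \cite{BB} for elliptic problems with measure data.

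\section{Preliminaries}

We write $B_r=B(0,r)$, and $C_0(D)$ for the continuous functions with compact support in $D$. Unless stated otherwise, $c$, $C$ and $C_0$ are positive constants depending only on $n$. The first two lemmas contain what we need from the standard theory of \eqref{eq}.

\begin{lemma}[Comparison]\label{comp}
Let $Q=D\times(t_1,t_2)$ be bounded and let $h\in C(\overline Q)$ be a weak solution in $Q$. Let $v:\overline Q\to[0,\infty]$ be continuous. Assume that in $Q\cap\{v<\infty\}$ it is a weak solution of $v_t-\Delta\vp(v)=g$ with a continuous $g\ge0$. If $h\le v$ on $\partial_pQ$, then $h\le v$ in $Q$.
\end{lemma}

\begin{proof}
The local form of the $L^1$-contraction principle (\cite{O}, \cite{Ca}) is the distributional inequality
\[
\partial_t(h-v)_+\le\Delta(\vp(h)-\vp(v))_+
\]
in $Q\cap\{v<\infty\}$. Both sides vanish near $\{v=\infty\}$, so it holds in $Q$. Integration in time shows that $\int_{t_1}^t(\vp(h)-\vp(v))_+\,d\tau$ is subharmonic in $D$ for $t<t_2$. This function is continuous in $\overline D$ and zero on $\partial D$, so it vanishes.
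\end{proof}

\begin{lemma}[Dirichlet problem]\label{dir}
Let $f\in C(\overline{B_R})$ be non-negative and zero on $\partial B_R$. There is a unique weak solution $h\in C(\overline{B_R}\times[0,\infty))$ with $h(\cdot,0)=f$ and zero lateral values. It satisfies $h\le\max f$ and $\vp(h)\in L^2(0,t;W^{1,2}_0(B_R))$ for all $t>0$. With $E_\lambda(s)=\int_0^s\min\{\vp(\sigma),\lambda\}\,d\sigma$,
\begin{equation}\label{energy}
\int_{B_R}E_\lambda(h(x,t))\,dx+\int_0^t\!\!\int_{B_R}|\nabla\min\{\vp(h),\lambda\}|^2\,dx\,d\tau=\int_{B_R}E_\lambda(f)\,dx .
\end{equation}
Solutions with uniformly bounded data are equicontinuous on compact subsets of $B_R\times(0,\infty)$.
\end{lemma}

\begin{proof}
For the construction by non-degenerate approximation and for the energy identity, see \cite[Chapter 5]{V}, \cite{AL} and \cite{O}. The interior equicontinuity is the theorem of Sacks \cite{Sa}, see also \cite{DB}. It applies because $\beta'$ is bounded and bounded away from zero on compact subsets of $(0,\infty)$. Continuity at the parabolic boundary follows from the barriers $\beta(\chi)$, where $\chi$ is one of
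\begin{gather*}
\eps+K(R^2-|x|^2),\qquad \vp(f(x_0))+\eps+K|x-x_0|^2+Lt,\\
k(1-K|x-x_0|^2-Lt)_+^2\quad\text{with }0<k<\vp(f(x_0)).
\end{gather*}
If $K$ and then $L$ are large, the first two give supersolutions and the third a subsolution for $t<1/(4L)$. Uniqueness follows from Lemma \ref{comp}.
\end{proof}

We write $h(\cdot,t)=S_tf$. The semigroup $S_t$ preserves order. If $u$ is supercaloric, $\overline{B_R}\subset\Omega$ and $f\le u(\cdot,s)$, then by definition
\begin{equation}\label{minor}
S_tf\le u(\cdot,s+t)\quad\text{in }B_R,\qquad 0\le t<T-s .
\end{equation}

For $0\le\rho<R$, let $\mathcal R(\rho)$ be the set of non-negative $g\in C(\overline{B_R})$ which vanish on $\partial B_R$ and satisfy
\[
g(y)\le g(y^*),\qquad y^*=y-2(y\cdot e-\ell)e,
\]
whenever $|e|=1$, $\ell\ge\rho$, $y\in B_R$ and $y\cdot e>\ell$. Note that $|y^*|\le|y|$. Non-negative functions in $C_0(B_\rho)$ belong to $\mathcal R(\rho)$, and radially non-increasing data belong to $\mathcal R(0)$.

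\begin{lemma}[Reflection]\label{refl}
Let $g\in\mathcal R(\rho)$. Then $S_tg\in\mathcal R(\rho)$, and $\max\{g,\psi\}\in\mathcal R(\rho)$ for every $\psi\in C_0(B_\rho)$. Moreover,
\begin{equation}\label{mono}
g(y)\le g(x)\quad\text{whenever}\quad |x|+2\rho\le|y|\le R .
\end{equation}
\end{lemma}

\begin{proof}
In the cap $B_R\cap\{y\cdot e>\ell\}$ the solutions $S_tg(y)$ and $S_tg(y^*)$ are ordered on the parabolic boundary, so Lemma \ref{comp} applies. Taking the maximum with $\psi$ does not change $g$ in the cap and does not decrease it elsewhere. For \eqref{mono} with $x\ne y$, take $e=(y-x)/|y-x|$ and
\[
\ell=\frac{|y|^2-|x|^2}{2|y-x|}\ge\frac{|y|-|x|}2\ge\rho .
\]
Then $y^*=x$.
\end{proof}

Now let $R=4r$. Fix $\zeta\in C_0^\infty(B_{4r})$ with $\zeta=1+|x|^2/r^2$ in $B_{3r}$, $0\le\zeta\le C$ and $|\Delta\zeta|\le C/r^2$. For $g\in\mathcal R(r)$, \eqref{mono} gives $g\le\inf_{B_r}g$ outside $B_{3r}$. Hence
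\begin{equation}\label{basic}
\int_{B_{4r}}\vp(g)\Delta\zeta\,dx\ge\frac{2n}{r^2}\int_{B_r}\vp(g)\,dx-\frac{C_0|B_r|}{r^2}\,\vp\Big(\inf_{B_r}g\Big).
\end{equation}

\begin{lemma}[Mass estimates]\label{mass}
For $0\le f\in C_0(B_r)$ let $h=S_tf$ in $B_{4r}$, and put
\[
Y(t)=\frac1{|B_r|}\int_{B_{4r}}h(x,t)\zeta(x)\,dx,\qquad a(t)=\inf_{B_r}h(\cdot,t).
\]
Then
\begin{equation}\label{log}
\log(1+Y(0))\le\log(1+Y(t))+\frac{C_0}{r^2}\int_0^t\big(P(a(\tau))+\vp(1)\big)\,d\tau .
\end{equation}
If $f_j$ are such data with $\int f_j\,dx\to\infty$, and $t_j\to t>0$, then
\begin{equation}\label{osg}
\liminf_{j\to\infty}Y_j(t_j)\ge\Theta(C_0t/r^2).
\end{equation}
\end{lemma}

\begin{proof}
We have $a\le Y$, and $Y'\ge-C_0r^{-2}\vp(a)$ by \eqref{basic}. Since
\[
\vp(a)\le\vp(1)+aP(a)\le(1+Y)(P(a)+\vp(1)),
\]
we obtain \eqref{log}. Next let $0<\theta<\Theta(C_0t/r^2)$ and $H(y)=\int_\theta^{\max\{y,\theta\}}ds/\vp(s)$. Then $H(\infty)>C_0t/r^2$ and $H(Y)'\ge-C_0/r^2$. Thus
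\[
H(Y_j(t_j))\ge H(Y_j(0))-C_0t_j/r^2>0
\]
for large $j$, which means that $Y_j(t_j)>\theta$.
\end{proof}

The next lemma replaces the obstacle problem by a construction with finitely many jumps.

\begin{lemma}[Approximation]\label{approx}
Let $u$ be supercaloric and $\overline{B_{4r}}\times[s,t]\subset\Omega_T$. Let $\psi\in C_0(B_r\times(s,t))$ satisfy $0\le\psi\le u$. Given $s=s_0<\dots<s_k=t$, define $h$ in $\overline{B_{4r}}\times[s,t]$ by $h(\cdot,s_0)=0$ and
\begin{align*}
h(\cdot,\tau)&=S_{\tau-s_i}h(\cdot,s_i)\quad\text{for } s_i\le\tau<s_{i+1},\\
h(\cdot,s_{i+1})&=\max\{h(\cdot,s_{i+1}-),\psi(\cdot,s_{i+1})\}.
\end{align*}
Then $h\le u$ and $h(\cdot,\tau)\in\mathcal R(r)$ for all $\tau$. For every $\eps>0$ we have $h\ge\psi-4\eps$ if the partition is fine enough.
\end{lemma}

\begin{proof}
The first two claims follow by induction from \eqref{minor} and Lemma \ref{refl}. By uniform continuity there are finitely many functions $f_l=(\psi(\cdot,\tau_l)-\eps)_+$ such that each $\tau\in[s,t]$ admits an $l$ with $\psi(\cdot,\tau)-2\eps\le f_l\le\psi(\cdot,\tau)$. Choose $\delta>0$ so that $S_\tau f_l\ge f_l-\eps$ for all $l$ and $\tau\le\delta$, and so that $\psi$ changes by at most $\eps$ in time $\delta$. If the mesh is less than $\delta$ and $s_i\le\tau<s_{i+1}$, then for the $l$ belonging to $s_i$,
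\[
h(\cdot,\tau)\ge S_{\tau-s_i}f_l\ge\psi(\cdot,s_i)-3\eps\ge\psi(\cdot,\tau)-4\eps. \qedhere
\]
\end{proof}

Finally we examine the solution $w$ of \eqref{ode} on its maximal interval $(\xi_0,A]$, $\xi_0\ge0$. Put
\[
q=-\xi^{n-1}w',\qquad z=w+\tfrac12\xi^{2-n}q,\qquad \Gamma_A(\xi)=\int_\xi^A\eta^{1-n}\,d\eta .
\]
Then $z(A)>0$ and
\begin{equation}\label{sys}
-w'=\xi^{1-n}q,\qquad -q'=\xi^{n-1}\beta(z),\qquad -z'=\tfrac n2\xi^{1-n}q+\tfrac12\xi\beta(z).
\end{equation}
Thus $w$, $q$ and $z$ increase as $\xi$ decreases, and $b\Gamma_A\le w\le q\Gamma_A$. If $z$ is bounded, then so are $w$ and $q$, and $\xi_0=0$. Since $z\ge b\Gamma_A$, condition \eqref{F} implies
\begin{equation}\label{BB}
\int_0^A\xi^{n-1}\beta(b\Gamma_A(\xi))\,d\xi<\infty\quad\text{for all }A,b>0 .
\end{equation}

\begin{lemma}\label{odelem}
Assume that $P(\infty)=\infty$. Then $\xi_0=0$ and $P(\beta(z))\le C(1+\Gamma_A)$. In the cases {\rm(a)--(c)} of Theorem \ref{main3}, condition \eqref{F} holds. In particular, \eqref{O} implies \eqref{F}.
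\end{lemma}

\begin{proof}
In this lemma $C$ may depend on $n$, $\vp$, $A$ and $b$. Note that
\[
P(\beta(z))=\int_{\vp(1)}^z\frac{d\lambda}{\beta(\lambda)}\quad\text{for }z\ge\vp(1).
\]
By monotonicity, $q\le b+A^n\beta(z)\le C\beta(z)$. Hence $-z'\le C\xi^{1-n}\beta(z)$, and integration gives $P(\beta(z))\le C(1+\Gamma_A)$. So $z$ is bounded away from $\xi=0$, and $\xi_0=0$.

(a) If $n=1$, then $\Gamma_A$ is bounded, and so are $z$ and $q$.

(b) Here $\beta(z)\le C(1+z)$, which also gives $P(\infty)=\infty$. We have
\[
-q'\le C\xi^{n-1}+C\xi^{n-1}(\Gamma_A+\xi^{2-n})\,q .
\]
The coefficients are bounded on $(0,A]$, so $q$ is bounded by Gronwall's lemma. Condition \eqref{O} falls under this case, because $s/(2\vp(s))\le\int_{s/2}^sd\sigma/\vp(\sigma)\to0$.

(c) Here $\beta(Lz)\le L^{1/\gamma}\beta(z)$ for $L\ge1$ and large $z$. Suppose that $q$ is unbounded, so that $z\to\infty$ as $\xi\to0$. Fix a small $\xi_*$ and write $q_*=q(\xi_*)$, $z_*=z(\xi_*)$. Then $w(\xi_*)\le z_*$ and $\xi_*^{2-n}q_*\le2z_*$. As long as $q\le2q_*$ on $[\xi,\xi_*]$, it follows that
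\[
z(\xi)\le z_*L(\xi/\xi_*),\qquad L(\eta)=1+4\Gamma_1(\eta)+2\eta^{2-n},
\]
and therefore
\[
q(\xi)-q_*\le J\xi_*^n\beta(z_*),\qquad J=\int_0^1\eta^{n-1}L(\eta)^{1/\gamma}\,d\eta<\infty .
\]
If $J\xi_*^n\beta(z_*)<q_*$, then $q$ never reaches $2q_*$, contrary to our assumption. Hence $q\le J\xi^n\beta(z)$ for all small $\xi$. Now \eqref{sys} gives $-z'\le C\xi\beta(z)$, so $P(\beta(z))$ is bounded. This contradicts $P(\infty)=\infty$.
\end{proof}

\section{Characterizations for class $\cB$}\label{sec:B}

Neither \eqref{O} nor \eqref{F} is assumed in this section.

\begin{theorem}\label{thmB}
For a supercaloric function $u$ in $\Omega_T$ the following are equivalent:
\begin{itemize}
\item[(i)] $u\in\cB$;
\item[(ii)] $u$ and $\vp(u)$ belong to $L^1_\loc(\Omega_T)$;
\item[(iii)] $u$ and $P(u)$ belong to $L^1_\loc(\Omega_T)$.
\end{itemize}
In this case $u_t-\Delta\vp(u)$ is a non-negative Radon measure. For every compact $K\subset\Omega_T$ and $\lambda>0$ we have
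\begin{equation}\label{trunc}
\iint_K|\nabla\min\{\vp(u),\lambda\}|^2\,dx\,dt\le C(u,K)\lambda,
\end{equation}
and \eqref{weak} holds, where $\nabla\vp(u)$ means $\nabla\min\{\vp(u),\lambda\}$ on $\{\vp(u)<\lambda\}$.
\end{theorem}

\begin{proof}
Since $P\le\vp$, (ii) implies (iii).

We show that (iii) implies (i). Let $(x_0,t_0)\in\Omega_T$. We may assume that $x_0=0$ and $\overline{B_{4r}}\subset\Omega$. Choose $t\in(t_0,T)$ with $\int_{B_{4r}}u(x,t)\,dx<\infty$, and $s_0\in(0,t_0)$. Let $s\in(s_0,t)$ and $f\in C_0(B_r)$ with $0\le f\le u(\cdot,s)$. By \eqref{log} and \eqref{minor},
\begin{align*}
\log\Big(1+\frac1{|B_r|}\int f\,dx\Big)&\le\log\Big(1+\frac C{r^n}\int_{B_{4r}}u(x,t)\,dx\Big)\\
&\quad+\frac{C}{r^{n+2}}\int_{s_0}^t\!\int_{B_r}\big(P(u)+\vp(1)\big)\,dx\,d\tau .
\end{align*}
The right-hand side is finite and independent of $s$ and $f$. By lower semicontinuity we may let $f$ increase to $u(\cdot,s)$ in $B_r$. Thus $(x_0,t_0)$ is regular.

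Now assume (i). The remaining claims are local, so it suffices to prove them in $Q=B_r\times(s,t)$, where $\overline{B_{4r}}\times[s,t]\subset\Omega_T$. By compactness,
\[
N=\sup_{s\le\tau\le t}\int_{B_{4r}}u(x,\tau)\,dx<\infty .
\]
Choose non-negative $\psi_j\in C_0(Q)$ increasing to $u$ in $Q$. Lemma \ref{approx} gives functions $h_j$ with $\psi_j-1/j\le h_j\le u$. In particular, $h_j\to u$ pointwise in $Q$.

Fix $j$ and write $h=h_j$. The jumps $\nu_i=h(\cdot,s_i)-h(\cdot,s_i-)$ are non-negative and supported in $B_r$. Testing with $\zeta$ gives
\[
\int h(x,t)\zeta\,dx=\sum_i\int\nu_i\zeta\,dx+\int_s^t\!\!\int\vp(h)\Delta\zeta\,dx\,d\tau .
\]
Since $\inf_{B_r}h(\cdot,\tau)\le N/|B_r|$, inequality \eqref{basic} yields
\begin{equation}\label{L}
\sum_i\int\nu_i\,dx+\frac{2n}{r^2}\iint_Q\vp(h)\,dx\,d\tau\le CN+Cr^{n-2}(t-s)\vp\Big(\frac N{|B_r|}\Big)=:L .
\end{equation}
The bound $L$ does not depend on $j$, so Fatou's lemma gives $\vp(u)\in L^1(Q)$. This proves (ii). For non-negative $\eta\in C_0^\infty(Q)$,
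\[
-\iint_Q\big(h\eta_t+\vp(h)\Delta\eta\big)\,dx\,d\tau=\sum_i\int\nu_i\,\eta(x,s_i)\,dx\ge0 .
\]
By dominated convergence the same inequality holds for $u$. Hence $u_t-\Delta\vp(u)$ is a non-negative Radon measure.

Next we add the identities \eqref{energy} over the intervals of the partition. Since $0\le E_\lambda'\le\lambda$, the $i$th jump increases $\int E_\lambda(h)\,dx$ by at most $\lambda\int\nu_i\,dx$. By \eqref{L},
\begin{equation}\label{en2}
\int_s^t\!\!\int_{B_{4r}}|\nabla\min\{\vp(h),\lambda\}|^2\,dx\,d\tau\le\lambda L .
\end{equation}
Weak lower semicontinuity gives \eqref{trunc}.

For almost every $\tau$, the function $g=(\min\{\vp(h),2\lambda\}-\lambda)_+$ belongs to $W_0^{1,2}(B_{4r})$ and is non-zero on a set of measure at most $N/\beta(\lambda)$. The Faber--Krahn inequality
\[
\int g^2\,dx\le C|\{g\ne0\}|^{2/n}\int|\nabla g|^2\,dx
\]
and \eqref{en2} give
\[
\lambda^2\,|Q\cap\{\vp(h)>2\lambda\}|\le C\big(N/\beta(\lambda)\big)^{2/n}\lambda L .
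\]
This passes to $u$ by Fatou's lemma and bounds the first term in \eqref{weak}. Finally, by Chebyshev's inequality,
\[
|Q\cap\{|\nabla\vp(u)|>\sigma\}|\le|Q\cap\{\vp(u)>2\lambda\}|+3\lambda L\sigma^{-2}.
\]
The choice $\sigma=\lambda\beta(\lambda)^{1/n}$ completes the proof.
\end{proof}

\begin{remark}\label{sob}
By \eqref{trunc}, \eqref{weak} and H\"older's inequality, the integral of $|\nabla\vp(u)|$ over $K\cap\{2\lambda<\vp(u)\le4\lambda\}$ is at most $C(u,K)\beta(\lambda)^{-1/n}$. Hence $\nabla\vp(u)$ is locally integrable, and is the Sobolev gradient, provided that $\sum_{j\ge1}\beta(2^j)^{-1/n}<\infty$. This covers every $\vp$ of at most polynomial growth. When the series diverges we do not claim that the gradient is integrable.
\end{remark}

\section{Characterizations for class $\cM$}

\begin{theorem}\label{thmM}
Assume \eqref{F}. For a supercaloric function $u$ in $\Omega_T$ the following are equivalent:
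\begin{itemize}
\item[(i)] $u\in\cM$;
\item[(ii)] $P(u)\notin L^1_\loc(\Omega_T)$;
\item[(iii)] for some $t_0\in(0,T)$, \eqref{line} holds for all $x\in\Omega$ and $t\in(t_0,T)$;
\item[(iv)] for some $t_0\in(0,T)$, \eqref{rate} holds for all $x\in\Omega$ and $t\in(t_0,T)$;
\item[(v)] for some $t_0\in(0,T)$,
\[
\lim_{\substack{(y,t)\to(x,t_0)\\ t>t_0}}u(y,t)=\infty\quad\text{for every }x\in\Omega .
\]
\end{itemize}
The time coordinate of any singular point can be used as $t_0$ in {\rm(iii)--(v)}.
\end{theorem}

We need three lemmas. The first shows that large values on a ball persist. It does not use \eqref{F}.

\begin{lemma}\label{persist}
Let $u$ be supercaloric, $\overline{B(x_1,4r)}\subset\Omega$ and $0<t_0<t<T$. Assume that $s_j\to t_0$ and $\inf_{B(x_1,r)}u(\cdot,s_j)\to\infty$. Then
\[
u(x_1,t)\ge c\,\Theta\big(C_0(t-t_0)/r^2\big).
\]
If, in addition, $s_j>t_0$ and $u(x_1,t)<\infty$, then \eqref{line} holds for every $x\in B(x_1,r)$.
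\end{lemma}

\begin{proof}
Let $x_1=0$. Choose radially non-increasing $f_j\in C_0(B_r)$ with $0\le f_j\le u(\cdot,s_j)$ and $\int f_j\,dx\to\infty$. By Lemma \ref{refl} with $\rho=0$, the function $S_\tau f_j$ is largest at the origin. Thus \eqref{minor} gives
\[
Y_j(t-s_j)\le Cu(0,t),\qquad a_j(\tau)\le u(x,s_j+\tau)\quad\text{for }x\in B_r .
\]
The first claim now follows from \eqref{osg}. The second follows from \eqref{log}, since $Y_j(0)\to\infty$.
\end{proof}

The second lemma is a comparison principle for the equation integrated in time. For $h=S_tf$ in $B_R$ put
\[
W(x,t)=\int_0^t\vp(h(x,\tau))\,d\tau .
\]
Then $W\ge0$, $W_t=\vp(h)$, and $\Delta W=h-f$ in the sense of distributions for every $t$.

\begin{lemma}\label{pot}
Let $D\subset B_R$ be open and $0\le t_1<t_2$. Let $Z\in C(\overline D\times[t_1,t_2])$ satisfy $Z\le W$ on the parabolic boundary. Assume that in $\{Z>0\}\cap(D\times(t_1,t_2])$ the functions $Z_t$ and $\Delta Z$ are continuous, $Z_t\ge0$, and
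\[
\beta(Z_t)\le\Delta Z+f .
\]
Then $Z\le W$. Here $\Delta Z$ is the distributional Laplacian.
\end{lemma}

\begin{proof}
Otherwise $Z-W-\delta(t-t_1)$ has, for some $\delta>0$, a positive maximum at a point $(x,t)\in D\times(t_1,t_2]$. At this point $Z>0$ and $Z_t\ge W_t+\delta>\vp(h)$. Hence $\Delta Z+f>h=\Delta W+f$ there. By continuity, $(Z-W)(\cdot,t)$ is strictly subharmonic near $x$, so it cannot have a maximum at $x$.
\end{proof}

The main step is to show that a large mass, however concentrated, produces large values on a ball of fixed size within an arbitrarily short time.

\begin{lemma}\label{escape}
Assume \eqref{F}. Let $(x_0,t_0)$ be a singular point of a supercaloric function $u$, and let $\overline{B(x_0,R)}\subset\Omega$. Then there are times $s_j\to t_0$ such that
\[
\inf_{B(x_0,R/4)}u(\cdot,s_j)\to\infty .
\]
\end{lemma}

\begin{proof}
Let $x_0=0$. Fix $b>0$ and $\tau>0$ with $\tau<t_0$ and $t_0+3\tau<T$. Let $w$ solve \eqref{ode} with $A=R/\sqrt\tau$. By \eqref{F}, the number $\kappa=\tau^{n/2}\sup q$ is finite.

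\emph{Step 1: parameters.} We choose $M>0$ and $0<\rho<\sigma<R/2$ so that
\begin{equation}\label{choice}
I:=\int_0^\sigma\xi^{n-1}\beta\Big(\frac{M\Gamma_\sigma(\xi)}\tau\Big)\,d\xi\le\frac M4,\qquad \frac M2\Gamma_\sigma(\rho)\ge\kappa\Gamma_R(\rho).
\end{equation}
If $n\ge2$, take $M=4\kappa$. The first inequality holds for small $\sigma$, by \eqref{BB} and $\Gamma_\sigma\le\Gamma_R$. The second then holds for small $\rho$, since $\Gamma_\sigma(\rho)/\Gamma_R(\rho)\to1$ as $\rho\to0$.

If $n=1$, take $\rho=\sigma/2$ and $M=4\kappa R/\sigma$. Then $\frac M2\Gamma_\sigma(\rho)=\kappa R\ge\kappa\Gamma_R(\rho)$. Also $I\le\sigma\beta(4\kappa R/\tau)\le M/4$ for small $\sigma$.

\emph{Step 2: the mass leaves the centre.} Let $\omega=n|B_1|$. We claim that there is $\eps\in(0,\min\{\rho,R/8\})$ with the following property. If $0\le f\in C_0(B_\eps)$, $\int f\,dx=\omega M$ and $h=S_tf$ in $B_R$, then
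\begin{equation}\label{step2}
W(x,\tau)\ge\kappa\Gamma_R(\rho)\quad\text{for }|x|=\rho .
\end{equation}

Let $G$ be the Green operator of $-\Delta$ in $B_\sigma$. Its kernel with pole at the origin is $\Gamma_\sigma(|x|)/\omega$. Put
\[
v=Gf,\qquad g=\beta(v/\tau),\qquad Z=\frac t\tau\,v-Gg\quad\text{in }\overline{B_\sigma}\times[0,\tau].
\]
Then $Z\le0$ on the parabolic boundary and
\[
\Delta Z+f=(1-t/\tau)f+g\ge g=\beta(Z_t).
\]
Lemma \ref{pot} gives
\begin{equation}\label{Wlow}
W(\cdot,\tau)\ge v-Gg\quad\text{in }B_\sigma .
\end{equation}

Now let $\eps\to0$. All limits below are uniform with respect to $f$. On every annulus $\delta\le|x|\le\sigma$ we have, uniformly,
\[
v\to M\Gamma_\sigma(|x|),\qquad g\to g_0:=\beta\big(M\Gamma_\sigma(|x|)/\tau\big).
\]
By Talenti's theorem \cite{T}, which is elementary for $n=1$, the symmetric decreasing rearrangement of $Gf$ is at most $G$ applied to the rearrangement of $f$. It is therefore at most $M\Gamma_\sigma(|x|)$. Consequently
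\[
\int_{B_\delta}g\,dx\le\int_{B_\delta}g_0\,dx\quad\text{for all }\delta<\sigma,
\]
and $g_0$ is integrable by \eqref{choice}. The Green kernel is bounded for $|x|=\rho$ and $|y|\le\rho/2$. It follows that $Gg\to Gg_0$ uniformly on $|x|=\rho$. On this sphere,
\[
Gg_0=\int_\rho^\sigma\eta^{1-n}\int_0^\eta\xi^{n-1}g_0(\xi)\,d\xi\,d\eta\le I\,\Gamma_\sigma(\rho)\le\frac M4\Gamma_\sigma(\rho).
\]
For small $\eps$, \eqref{Wlow} thus gives $W(x,\tau)\ge\frac M2\Gamma_\sigma(\rho)$ on $|x|=\rho$. Together with \eqref{choice} this proves \eqref{step2}.

\emph{Step 3: the mass spreads.} For $\rho\le|x|\le R$ and $0\le t\le\tau$ define $Z(x,\tau+t)=0$ if $|x|\ge A\sqrt t$, and otherwise
\begin{equation}\label{Zdef}
Z(x,\tau+t)=t\,w\Big(\frac{|x|}{\sqrt t}\Big)=t^{n/2}\int_{|x|}^{A\sqrt t}q\Big(\frac\eta{\sqrt t}\Big)\eta^{1-n}\,d\eta .
\end{equation}
This function is continuous. Where it is positive, $Z_t=z$ and $\Delta Z=\beta(z)$, with $z$ evaluated at $|x|/\sqrt t$. It vanishes at time $\tau$ and on $|x|=R$. On $|x|=\rho$ we have $Z\le\kappa\Gamma_R(\rho)\le W$, by \eqref{step2} and since $W$ is non-decreasing in time. Lemma \ref{pot} gives $Z\le W$ in the annulus up to time $2\tau$.

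Take $|y|=R/2$. Since $q\ge b$, formula \eqref{Zdef} shows that
\[
\int_0^{2\tau}\vp(h(y,t))\,dt\ge\tau^{n/2}\,b\,\Gamma_R(R/2).
\]
Moreover, $h(x,t)\ge h(y,t)$ for $|x|\le R/4$ by Lemma \ref{refl}, because $\eps<R/8$. Hence there is $t_*\in[0,2\tau]$ with
\begin{equation}\label{big}
\inf_{B_{R/4}}h(\cdot,t_*)\ge\beta\big(\tfrac12\tau^{n/2-1}\,b\,\Gamma_R(R/2)\big).
\end{equation}

\emph{Step 4: conclusion.} Since $(0,t_0)$ is singular, there is $s$ with $|s-t_0|<\tau$ and $\int_{B_\eps}u(x,s)\,dx>\omega M$. By lower semicontinuity, we can choose $f$ as in Step 2 with $f\le u(\cdot,s)$. By \eqref{minor}, the bound \eqref{big} holds for $u(\cdot,s+t_*)$, and $|s+t_*-t_0|<3\tau$. Here $\tau$ can be arbitrarily small and, given $\tau$, the number $b$ can be arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmM}]
We show that (i) implies (v). Let $t_0$ be the time coordinate of a singular point. The set
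\[
\Sigma=\{x\in\Omega:(x,t_0)\text{ is singular}\}
\]
is non-empty and relatively closed in $\Omega$. Let $x_0\in\Sigma$ and $\overline{B(x_0,R)}\subset\Omega$. By Lemma \ref{escape}, we may apply Lemma \ref{persist} with $r=R/8$ at every $x_1\in B(x_0,R/8)$. Since $\Theta(0+)=\infty$, we find that $u(\cdot,t)\to\infty$ uniformly in $B(x_0,R/8)$ as $t\to t_0+$. In particular, this ball lies in $\Sigma$. Thus $\Sigma$ is open, so $\Sigma=\Omega$, and (v) holds.

Assume (v). Then $u(\cdot,s)\to\infty$ uniformly on compact subsets of $\Omega$ as $s\to t_0+$. Lemma \ref{persist} with $x_1=x$ and $r=d(x)/5$ gives (iv). To prove (iii), let $x\in\Omega$, $t\in(t_0,T)$ and $r=d(x)/6$. Since $u$ is finite on a dense set, there is $(x_1,t_1)\in B(x,r)\times(t_0,t)$ with $u(x_1,t_1)<\infty$. The second part of Lemma \ref{persist} at this point gives \eqref{line}.

Finally, (iv) implies (v) because $\Theta(0+)=\infty$, (iii) implies (ii) by Tonelli's theorem, and (ii) implies (i) by Theorem \ref{thmB}.
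\end{proof}

\section{Infinity sets}

Following \cite{KLLP}, let $\Xi^\perp(t_0)$ be the set of $x\in\Omega$ for which the limit in Theorem \ref{thmM}(v) is infinite. Let $\Xi^\downarrow(t_0)\supset\Xi^\perp(t_0)$ be the set of $x\in\Omega$ with $u(x,t)\to\infty$ as $t\to t_0+$.

\begin{theorem}\label{inf}
Let $u$ be supercaloric in $\Omega_T$ and $t_0\in(0,T)$.
\begin{itemize}
\item[(i)] If \eqref{F} holds, then either $|\Xi^\downarrow(t_0)|=0$ or $\Xi^\perp(t_0)=\Omega$.
\item[(ii)] If \eqref{O} fails, then $\Xi^\perp(t_0)\ne\Omega$. If, moreover, $(x_0,t_0)$ is singular, then
\[
\int_{B(x_0,r)}u(x,t)\,dx=\infty\quad\text{whenever }0<r<d(x_0)\text{ and }t_0<t<T .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) If $|\Xi^\downarrow(t_0)|>0$, Fatou's lemma gives a compact $K\subset\Omega$ with $\int_Ku(x,t)\,dx\to\infty$ as $t\to t_0+$. Then $K\times\{t_0\}$ contains a singular point, and Theorem \ref{thmM} applies.

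(ii) Now $\Theta\equiv\infty$. If $\Xi^\perp(t_0)=\Omega$, Lemma \ref{persist} gives $u\equiv\infty$ in $\Omega\times(t_0,T)$, which is impossible. If $(x_0,t_0)$ is singular, there are $s_j\to t_0$ and $f_j\in C_0(B(x_0,r/4))$ with $0\le f_j\le u(\cdot,s_j)$ and $\int f_j\,dx\to\infty$. The claim follows from \eqref{minor} and \eqref{osg}.
\end{proof}

It remains to construct examples. We may assume that $0\in\Omega$ and $\overline\Omega\subset B_R$. The first is the friendly giant for a general $\vp$. Universal bounds of this kind are classical, see \cite{DK88} and \cite[Chapter 5]{V}; we include a short proof that needs only \eqref{O}.

\begin{example}[Horizontal singularities]\label{giant}
Assume \eqref{O}. Let $h_k=S_tf_k$ in $B_R$, where $f_k=k(R-|x|)$. By Lemma \ref{refl}, $h_k(0,t)=\max h_k(\cdot,t)$, and this maximum is non-increasing in $t$. Let $G$ be the Green operator of $B_R$, and put
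\[
U(t)=G[h_k(\cdot,t)](0),\qquad c_0=G[1](0)=\frac{R^2}{2n}.
\]
Then $U\le c_0h_k(0,t)$, so that
\[
U'=-\vp(h_k(0,t))\le-\vp(U/c_0).
\]
Hence $U(t)\le c_0\theta$ with $\theta=\Theta(t/c_0)$, and
\[
t\,\vp(h_k(0,2t))\le U(t)-U(2t)\le c_0\theta .
\]
If $\theta>0$, then $t/c_0=\int_\theta^\infty ds/\vp(s)\ge\theta/\vp(2\theta)$. In all cases we get $h_k(0,2t)\le2\theta$. Thus the increasing limit $V=\lim h_k$ satisfies
\begin{equation}\label{upper}
V(x,t)\le2\,\Theta(nt/R^2).
\end{equation}

By Lemma \ref{dir}, $V$ is a continuous weak solution for $t>0$. Since $V\ge h_k$ for every $k$, it tends to $\infty$ locally uniformly in $B_R$ as $t\to0$. Define $u(x,t)=V(x,t-t_0)$ for $t>t_0$ and $u=0$ for $t\le t_0$. This function is lower semicontinuous. Lemma \ref{comp}, applied separately before and after $t_0$, shows that it is supercaloric. It belongs to $\cM$, and \eqref{upper} shows that \eqref{rate} is optimal up to constants.
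\end{example}

\begin{example}[Vertical singularities]\label{vert}
We construct a function $u\in\cM$ with $P(u)\in L^1_\loc(\Omega_T)$ in two cases. One of them occurs whenever \eqref{F} fails.

First assume that $P(\infty)<\infty$. Choose $t_*$ with $R^2<4t_*P(\infty)$, and define $u:\Omega_T\to(1,\infty]$ by
\[
P(u)=p:=P(\infty)-\frac{x_1^2}{4(t+t_*)},
\]
where $x_1$ is the first coordinate. For $x_1\ne0$ we have $\nabla\vp(u)=u\nabla p$ and $p_t=|\nabla p|^2$, whence
\[
u_t-\Delta\vp(u)=\frac u{\vp'(u)}\big(p_t-|\nabla p|^2\big)-u\Delta p=\frac u{2(t+t_*)}>0 .
\]
By Lemma \ref{comp}, $u$ is supercaloric, and its pressure is bounded. With $\pi(s)=P(\infty)-P(s)$, the set $\{u>s\}$ is the slab $x_1^2<4(t+t_*)\pi(s)$ for $s\ge1$. Since $\pi$ is bounded and
\[
\int_1^\infty\pi(s)\,ds=\int_1^\infty\Big(1-\frac1\sigma\Big)\vp'(\sigma)\,d\sigma=\infty,
\]
we have $\int_1^\infty\sqrt{\pi(s)}\,ds=\infty$. Thus $u(\cdot,t)$ is not integrable near the origin, and $u\in\cM$.

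Next assume that $P(\infty)=\infty$ and \eqref{F} fails. By Lemma \ref{odelem}, some solution of \eqref{ode} exists on $(0,A]$ and has $q\to\infty$ as $\xi\to0$. Then also $z\to\infty$. With $t_*=R^2/A^2$ put
\[
u(x,t)=\beta\Big(z\Big(\frac{|x|}{\sqrt{t+t_*}}\Big)\Big),\qquad u(0,t)=\infty .
\]
The function $Z=(t+t_*)\,w(|x|/\sqrt{t+t_*})$ satisfies $Z_t=\vp(u)$ and $\Delta Z=u$ for $x\ne0$. Hence $u$ is a weak solution there, and it is supercaloric by Lemma \ref{comp}. By \eqref{sys}, $\int_0^A\xi^{n-1}\beta(z)\,d\xi=\infty$, so $u\in\cM$. On the other hand, $P(\beta(z))\le C(1+\Gamma_A)$ by Lemma \ref{odelem}, so the pressure is locally integrable.
\end{example}

\begin{example}[An unbounded pressure is not enough]\label{osc}
Let $n\ge2$, so that $\Gamma_1$ maps $(0,1)$ onto $(0,\infty)$. Set $\lambda_1=1$. Given $\lambda_j$, let $\Gamma_1(\xi_j)=\lambda_j$ and choose $b_j\ge\xi_j^{-n}$, with $b_j>b_{j-1}+1$ if $j>1$. Put $\lambda_{j+1}=\lambda_j+b_j+1$. Let $\beta$ be smooth, with $\beta(0)=0$, $\beta'>0$, and
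\[
\beta(\lambda_j)=b_j,\qquad \beta(\lambda_j+b_j)=b_j+1 .
\]
Then $\int_1^\infty d\lambda/\beta(\lambda)\ge\sum_jb_j/(b_j+1)=\infty$, so $\vp=\beta^{-1}$ has $P(\infty)=\infty$. However, $\xi_j\to0$ and
\[
\int_0^{\xi_j}\xi^{n-1}\beta(\Gamma_1(\xi))\,d\xi\ge\frac{b_j\xi_j^n}n\ge\frac1n .
\]
Thus \eqref{BB} fails, and so does \eqref{F}.
\end{example}

We can now collect the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main1} and Corollary \ref{pme}]
By Lemma \ref{odelem}, \eqref{O} implies \eqref{F}. The theorem follows from Theorems \ref{thmB} and \ref{thmM} and Example \ref{giant}; class $\cB$ contains the constants.

For $\vp(s)=s^m$ we have $P(s)=\frac m{m-1}(s^{m-1}-1)_+$ and $\Theta(t)=((m-1)t)^{-1/(m-1)}$. If $u(x,\cdot)^{m-1}$ is locally integrable for one $x$, then \eqref{line} cannot hold, so $u\in\cB$. With $\lambda=k^m$, inequality \eqref{weak} bounds the measures of
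\[
K\cap\{u>2^{1/m}k\}\quad\text{and}\quad K\cap\{|\nabla(u^m)|>k^{m+1/n}\}
\]
by $C(u,K)k^{-m-2/n}$. These are the asserted estimates, and Remark \ref{sob} identifies the gradient. If there is no such $x$, then $P(u)\notin L^1_\loc(\Omega_T)$ by Fubini's theorem, and \eqref{rate} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If \eqref{F} holds, the pressure criterion is valid by Theorem \ref{thmM}. If \eqref{F} fails, Example \ref{vert} violates it. Since \eqref{O} implies \eqref{F}, exactly one of the three cases occurs. Case (i) is contained in Theorem \ref{main1}. In case (ii), a function in $\cM$ would have $\Xi^\perp(t_0)=\Omega$ for some $t_0$ by Theorem \ref{thmM}, contradicting Theorem \ref{inf}(ii). In case (iii), \eqref{O} fails, and the claims follow from Example \ref{vert} and Theorem \ref{inf}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
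If $P(\infty)<\infty$, the first function in Example \ref{vert} violates the pressure criterion, so \eqref{F} fails by Theorem \ref{thmM}. The remaining assertions are Lemma \ref{odelem} and Example \ref{osc}.
\end{proof}

\end{document}
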